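\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,enumitem,parskip}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\SMM}{\mathsf{SMM}}
\newcommand{\RatM}{\mathsf{RatM}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Lc}{\mathcal L}
\newcommand{\step}{$\blacktriangleright$ }

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\begin{document}

\title{Undecidable membership problems in small nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the main decision problems for semigroups are undecidable in very small nilpotent groups.
\begin{itemize}[leftmargin=6mm]
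\item Rational Subset Membership is undecidable in the unitriangular group $UT_5(\Z)$, and already in a subgroup of Hirsch length $6$. It is known to be decidable in $UT_3(\Z)$. An algorithm for the remaining group $UT_4(\Z)$ would recognise sums of three cubes.
\item Submonoid Membership is undecidable in $UT_6(\Z)$.
\item Semigroup Intersection is undecidable in a nilpotent group of class $3$. This answers a question of Dong, who proved decidability in class $2$.
\end{itemize}
The proofs simulate counter machines and do not use Hilbert's tenth problem. We also show that decidability of the first two problems is not preserved by direct products with $\Z$.
\end{abstract}

\maketitle

By a theorem of Mal'cev \cite{Malcev}, membership in a subgroup of a finitely generated nilpotent group can always be decided. This fails once inverses are forbidden, and the basic problem is to find where it starts to fail. We study the following three problems for a finitely generated group $G$. Elements are given as words or as matrices, and $S^*$ and $S^+$ denote the submonoid and the subsemigroup generated by $S$.

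\textbf{Submonoid Membership ($\SMM(G)$)}
\begin{itemize}[leftmargin=20mm,nosep]
\item[Input:] A finite set $S\subset G$ and an element $g\in G$.
\item[Output:] Whether $g\in S^*$.
\end{itemize}

\textbf{Rational Subset Membership ($\RatM(G)$)}
\begin{itemize}[leftmargin=20mm,nosep]
\item[Input:] A finite automaton with labels in $G$, and an element $g\in G$.
\item[Output:] Whether $g$ is the product of the labels along some accepting path.
\end{itemize}

\textbf{Semigroup Intersection}
\begin{itemize}[leftmargin=20mm,nosep]
\item[Input:] Two finite sets $A,B\subset G$.
\item[Output:] Whether $A^+\cap B^+\neq\emptyset$.
\end{itemize}

Every finitely generated torsion-free nilpotent group embeds in some group $UT_n(\Z)$ of upper unitriangular matrices, so these groups provide a natural scale. There are algorithms at the bottom of the scale.
\begin{itemize}[leftmargin=8mm]
\item Colcombet, Ouaknine, Semukhin and Worrell solved Submonoid Membership in the Heisenberg groups \cite{COSW}. Building on a reduction of Bodart \cite{Bodart}, Shafrir extended this to nilpotent groups whose derived subgroup has Hirsch length at most $2$ \cite{ShafrirBounded}.
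\item Bodart solved Rational Subset Membership in $UT_3(\Z)=H_3(\Z)$ \cite{Bodart}.
\item Dong solved Semigroup Intersection in all nilpotent groups of class $2$ \cite{DongIntersection}, and recorded the case of higher class as an open problem \cite{DongSurvey}.
\end{itemize}
The negative results lie very far up the scale.
\begin{itemize}[leftmargin=8mm]
\item Rational Subset Membership is undecidable in some nilpotent group of class $2$ \cite{Romankov99}, and in $UT_n(\Z)$ for sufficiently large $n$ \cite{Lohrey}. The same holds for its special case, the Knapsack problem \cite{KLZ,MT}.
\item Submonoid Membership is undecidable in $H_3(\Z)^k$ for sufficiently large $k$ \cite{Romankov23}; see also \cite{ShafrirSections}.
\end{itemize}
All these proofs encode Hilbert's tenth problem, and need enough room for a universal system of equations. For instance, the explicit bound in \cite{MT} asks for a derived subgroup of rank above $300$.

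\medbreak

We show that the boundary lies right next to the known algorithms.

\begin{main}\label{thm:rat}
Let $\Gamma\le UT_5(\Z)$ be the group of all integer matrices
\begin{equation}\label{eq:Gamma}
\begin{pmatrix}
1&v_1&v_2&v_1^2+v_2^2&f_0\\
&1&0&2v_1&f_1\\
&&1&2v_2&f_2\\
&&&1&f_3\\
&&&&1
\end{pmatrix}.
\end{equation}
There is a fixed rational subset of $\Gamma$ in which membership is undecidable. In particular, $\RatM(UT_n(\Z))$ is undecidable for every $n\ge5$.
\end{main}

The group $\Gamma$ has class $3$ and Hirsch length $6$. Together with Bodart's theorem, this settles Rational Subset Membership in $UT_n(\Z)$ for every $n\ne4$. We do not settle $n=4$. However, the problem is undecidable in $UT_4(\Z[i])$ (Corollary \ref{cor:others}), and an algorithm for $UT_4(\Z)$ would decide which integers are sums of three cubes (Proposition \ref{prop:cubes}). Corollary \ref{cor:others} also covers every free nilpotent group of class and rank at least $3$, and the direct product of any two finitely generated nilpotent groups that are not virtually of class at most $2$.

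\medbreak

The second part of the paper gets rid of the automaton, at the cost of one dimension.

\begin{main}\label{thm:smm}
There is a fixed finitely generated submonoid of $UT_6(\Z)$ in which membership is undecidable.
\end{main}

The main step works over an arbitrary group.

\begin{main}\label{thm:section}
There is an element $\tau\in UT_4(\Z)$ with the following property. Given an automaton for a rational subset $R$ of a group $G$, one can compute a finite set $S\subset G\times UT_4(\Z)$ such that
\[ R=\{g\in G\mid (g,\tau)\in S^*\}. \]
\end{main}

Thus Submonoid Membership is also undecidable in $\Gamma\times UT_4(\Z)$, which has class $3$ and Hirsch length $12$. Theorem \ref{thm:section} goes in the opposite direction to the reduction from $\SMM$ to $\RatM$ in \cite{Bodart}. Its closest predecessors are due to Shafrir. He obtained the same conclusion with a virtually abelian second factor \cite{ShafrirFinite}, and with the second factor $H_5(\Z)$ when $R$ is a product of submonoids \cite{ShafrirSections}.

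The same construction shows that Dong's theorem is optimal in the nilpotency class.

\begin{main}\label{thm:inter}
Semigroup Intersection is undecidable in the class $3$ group $\Gamma\times UT_4(\Z)$, and in $UT_6(\Z)$. This remains true when $B^+$ is a fixed abelian subgroup.
\end{main}

The idea behind these results is that $\Gamma$ acts on two integer counters $x_1,x_2$ and an accumulator. Instead of testing a counter for zero, we add its square to the accumulator, and we require the accumulator to vanish at the end. The only quadratic function that $\Gamma$ can add is $x_1^2+x_2^2$, but this is enough if the two counters are tested alternately. Postponing many zero tests to one final test is familiar from vector addition systems \cite{CO}, where the counters are non-negative. Here they have no sign, and the squares make up for this.

\medbreak

Finally, Bodart asked whether a direct product with $\Z$ can destroy the decidability of $\RatM$, of $\SMM$, or of Knapsack \cite[Question B]{Bodart}. Another simulation of counter machines answers this for the first two problems.

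\begin{main}\label{thm:timesZ}
Let $W=(\Z/2\Z)\wr F_2$ and $G=W*F_2$. Then $\RatM(W)$ and $\SMM(G)$ are decidable, while $\RatM(W\times\Z)$ and $\SMM(G\times\Z)$ are undecidable.
\end{main}

\section{Background}

\subsection{Rational subsets}

An \emph{automaton} over $G$ is a finite directed graph with an initial vertex, a terminal vertex, and edges labelled by elements of $G$. The \emph{label} of a path is the product of the labels of its edges. The labels of the paths from the initial to the terminal vertex form a \emph{rational subset} of $G$. Finitely generated subgroups are rational, and rational subsets are closed under finite unions, products and $R\mapsto R^*$.

\begin{lem}\label{lem:transfer}
Let $G$ be a finitely generated nilpotent group.
\begin{enumerate}[label={\normalfont(\alph*)},leftmargin=8mm]
\item If $H$ is a subgroup or a quotient of $G$, then $\RatM(H)$ reduces to $\RatM(G)$, and $\SMM(H)$ reduces to $\SMM(G)$.
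\item If $H\le G$ has finite index, then $\RatM(G)$ reduces to $\RatM(H)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is clear for subgroups. For quotients, the kernel is finitely generated, so preimages of rational subsets and of finitely generated submonoids are effectively of the same kind. Part (b) is due to Grunschlag \cite{Grunschlag}; see also \cite[\S1.2]{Bodart}.
\end{proof}

\subsection{Counter machines}\label{ssec:machines}

A \emph{counter machine} has finitely many states and finitely many counters with values in $\N$. Each transition carries one operation: $\inc_i$ adds $1$ to the $i$-th counter, $\dec_i$ subtracts $1$ from it if it is positive, and $\zero_i$ can only be taken if it is zero. We use Minsky's theorem \cite{Minsky}: there is a counter machine for which it is undecidable, given $m\in\N$, whether the initial state with counters $(m,0,\ldots,0)$ leads to the final state with all counters zero.

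It is convenient to store all the counters in one number. An \emph{arithmetic machine} has finitely many states, including $q_0\neq q_f$, and finitely many \emph{instructions}
\[ I=\big(p,\ \alpha k+\rho\mapsto\beta k+\rho',\ q\big), \]
where $p,q$ are states and $\alpha,\beta,\rho,\rho'\in\N$. This instruction leads from $(p,\alpha k+\rho)$ to $(q,\beta k+\rho')$ for every $k\in\N$. The machine \emph{accepts} $n\in\N$ if some sequence of instructions leads from $(q_0,n)$ to $(q_f,0)$.

\begin{lem}[after Minsky]\label{lem:machine}
There is an arithmetic machine whose set of accepted numbers is undecidable, and in which every instruction entering $q_f$ has $\beta=\rho'=0$.
\end{lem}
\begin{proof}
Start from the counter machine above. Encode counter values $(n_1,\ldots,n_d)$ by $\prod\pi_i^{n_i}$, where $\pi_i$ is the $i$-th prime. Replace $\inc_i$ by $k\mapsto\pi_ik$, replace $\dec_i$ by $\pi_ik\mapsto k$, and replace $\zero_i$ by the instructions $\pi_ik+\rho\mapsto\pi_ik+\rho$ with $0<\rho<\pi_i$. Add a new state $q_f$, entered from the old final state by the instruction $1\mapsto0$ (with $\alpha=\beta=0$). The new machine accepts $2^m$ exactly when the old one succeeds on $(m,0,\ldots,0)$.
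\end{proof}

We fix this arithmetic machine from now on.

\subsection{Groups of polynomials}\label{ssec:poly}

Let $P$ be an additive group of integer polynomials in $d$ variables that is closed under translations of the variables. The group $P\rtimes\Z^d$ consists of the pairs $(f,v)$, with the product
\[ (f,v)(g,w)=\big(f+g(\,\cdot+v),\ v+w\big). \]
It acts on the right on \emph{configurations} $(x,z)\in\Z^d\times\Z$ by
\[ (x,z)\cdot(f,v)=\big(x+v,\ z+f(x)\big). \]
We call $x$ the \emph{counters} and $z$ the \emph{accumulator}. The stabiliser of the origin $o=(0,0)$ is the abelian subgroup
\[ K=\{(f,0)\mid f(0)=0\}. \]
We need three examples. Angle brackets denote spans.

$\star$ Write $|x|^2=x_1^2+x_2^2$. The group $\langle1,x_1,x_2,|x|^2\rangle\rtimes\Z^2$ is $\Gamma$. Indeed, if $f=f_0+f_1x_1+f_2x_2+f_3|x|^2$, then $(f,v)$ acts on the row vectors $(1,x_1,x_2,|x|^2,z)$ by the matrix \eqref{eq:Gamma}, and these vectors span $\Q^5$.

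$\star$ The group $E=\langle1,x,x^2\rangle\rtimes\Z$ is commensurable with the Engel group. Its action on the row vectors $(1,x,x^2,z)$ embeds it in $UT_4(\Z)$.

$\star$ Every element of $UT_4(\Z)$ can be written uniquely as $\nu(X)\,\delta(a,c)$, where $X=(x_{ij})$ is a $2\times2$ matrix and
\[ \nu(X)=\begin{pmatrix}I&X\\0&I\end{pmatrix},\qquad
\delta(a,c)=\begin{pmatrix}1&a&0&0\\&1&0&0\\&&1&-c\\&&&1\end{pmatrix}. \]
Both $\nu$ and $\delta$ are homomorphisms from additive groups, and
\begin{equation}\label{eq:conj}
\delta(a,c)\,\nu(X)\,\delta(a,c)^{-1}
=\nu\begin{pmatrix}x_{11}+ax_{21}&\ x_{12}+ax_{22}+cx_{11}+acx_{21}\\x_{21}&x_{22}+cx_{21}\end{pmatrix}.
\end{equation}
Sending $X$ to the upper right entry, viewed as a polynomial in $(a,c)$, gives an isomorphism $UT_4(\Z)\simeq\langle1,a,c,ac\rangle\rtimes\Z^2$. The same description holds with $\Z[i]$ in place of $\Z$.

\section{Counter machines inside $\Gamma$}

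\subsection{One instruction}

To an instruction $I=(p,\ \alpha k+\rho\mapsto\beta k+\rho',\ q)$ we attach four elements of $\Gamma$:
\begin{align*}
a_I&=\big(0,\ (-\rho,0)\big), & b_I&=\big(0,\ (-\alpha,1)\big),\\
c_I&=\big(-2\beta x_1-\beta^2,\ (\beta,-1)\big), & d_I&=\big(|x|^2,\ (\rho',0)\big).
\end{align*}
The powers of $b_I$ should empty the first counter into the second, and the powers of $c_I$ should empty the second into the first.

\begin{lem}\label{lem:block}
For $k,l\in\N$, the element $a_Ib_I^kc_I^ld_I$ sends the configuration $((n,y),z)$ to the configuration with counters $(n-\rho-\alpha k+\beta l+\rho',\ y+k-l)$ and accumulator
\[ z+(n-\rho-\alpha k)^2+(y+k-l)^2. \]
\end{lem}
\begin{proof}
The formula for the counters is clear. After $a_Ib_I^k$ the counters are $x'=(n-\rho-\alpha k,\ y+k)$, and the accumulator is still $z$. The element $c_I$ preserves the sum of the accumulator and the square of the first counter. So if $x''$ denotes the counters after $c_I^l$, the accumulator is then $z+(x_1')^2-(x_1'')^2$. Finally $d_I$ adds $(x_1'')^2+(x_2'')^2$, and $x_2''=y+k-l$.
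\end{proof}

In particular such an element never decreases the accumulator. If $y=0$, it leaves the accumulator unchanged exactly when $n=\alpha k+\rho$ and $l=k$. In that case the new counters are $(\beta k+\rho',0)$, so the instruction has been executed correctly.

\subsection{Proof of Theorem \ref{thm:rat}}\label{ssec:proofA}

We build an automaton $\Ac$ over $\Gamma$. Its vertices are the states of the arithmetic machine, together with two vertices $I',I''$ for each instruction $I$. If $I$ goes from $p$ to $q$, we add the edges
\[ p\xrightarrow{\ a_I\ }I'\xrightarrow{\ 1\ }I''\xrightarrow{\ d_I\ }q, \]
a loop labelled $b_I$ at $I'$, and a loop labelled $c_I$ at $I''$. The initial and terminal vertices are $q_0$ and $q_f$. Let $R_0$ be the rational subset defined by $\Ac$. For $n\in\N$ put $g_n=(0,(n,0))$, so that $o\cdot g_n=((n,0),0)$.

\begin{prop}\label{prop:simulation}
Let $n\in\N$.
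\begin{enumerate}[label={\normalfont(\alph*)},leftmargin=8mm]
\item No element of $R_0$ decreases the accumulator of any configuration.
\item If $\gamma\in R_0$ and $o\cdot g_n\gamma$ has accumulator $0$, then the machine accepts $n$.
\item If the machine accepts $n$, then $g_n\gamma\in K$ for some $\gamma\in R_0$.
\end{enumerate}
\end{prop}
\begin{proof}
An element of $R_0$ is a product of blocks $a_Ib_I^kc_I^ld_I$, along a sequence of instructions going from $q_0$ to $q_f$. So (a) follows from Lemma \ref{lem:block}.

In (b), every block must leave the accumulator unchanged. The second counter starts at $0$, so by induction every block executes its instruction correctly. The last instruction enters $q_f$ and therefore outputs $0$.

For (c), follow an accepting computation and take $l=k$ in every block. The resulting $\gamma$ satisfies $o\cdot g_n\gamma=o$.
\end{proof}

The subgroup $K\simeq\Z^3$ is finitely generated, so $R=R_0K$ is rational. We have $g_n^{-1}\in R$ if and only if $g_n\gamma\in K$ for some $\gamma\in R_0$. By Proposition \ref{prop:simulation}, this happens if and only if the machine accepts $n$. Hence membership in $R$ is undecidable. \qed

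\subsection{Other groups}

Let $N_{c,r}$ denote the free nilpotent group of class $c$ and rank $r$.

\begin{cor}\label{cor:others}
Rational Subset Membership is undecidable in the following groups:
\begin{enumerate}[label={\normalfont(\alph*)},leftmargin=8mm]
\item $N_{c,r}$ for all $c\ge3$ and $r\ge3$;
\item $UT_4(\Z[i])$;
\item $G_1\times G_2$, whenever $G_1$ and $G_2$ are finitely generated nilpotent groups, neither of which is virtually of class at most $2$.
\end{enumerate}
\end{cor}
\begin{proof}
We use Lemma \ref{lem:transfer} throughout.

(a) Let $\Gamma_0\le\Gamma$ be generated by $(0,(1,0))$, $(0,(0,1))$ and $(|x|^2,0)$. Taking commutators produces the polynomials $2x_1+1$, $2x_2+1$ and $2$, so $\Gamma_0$ has finite index. It is a quotient of $N_{c,r}$.

(b) In the model of \S\ref{ssec:poly}, consider the pairs $(f,(v,\bar v))$ with
\[ f=f_0+wa+\bar wc+f_3ac,\qquad v,w\in\Z[i],\quad f_0,f_3\in\Z. \]
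They form a subgroup. The substitution $(a,c)=(x_1+ix_2,\ x_1-ix_2)$ identifies it with the subgroup of index $4$ in $\Gamma$ where $f_1$ and $f_2$ are even.

(c) The map $\big((f,v),(g,w)\big)\mapsto\big(f(x_1)+g(x_2),(v,w)\big)$ is a homomorphism from $E\times E$ onto a group containing $\Gamma$. So it suffices to show that each $G_j$ has a subquotient commensurable with $E$. By the Mal'cev correspondence \cite[Chapter 6]{Segal}, this can be checked in the rational Lie algebra of $G_j$ modulo torsion, which has class at least $3$.

After passing to a quotient, the class is $3$ and the third term of the lower central series is a line. If $[a,[a,b]]$ vanished identically, then $[a,[b,c]]$ would be alternating, and the Jacobi identity would give $3[a,[b,c]]=0$. So we can choose $a,b$ with $[a,[a,b]]\neq0$. After subtracting a multiple of $a$ from $b$, we also have $[b,[a,b]]=0$. Then $a$, $b$, $[a,b]$ and $[a,[a,b]]$ span a copy of the Lie algebra of $E$.
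\end{proof}

\section{Automata inside submonoids}

\subsection{Finite control in $UT_4(\Z)$}\label{ssec:control}

The generators of a submonoid can be used in any order. To make them follow an automaton, we store the current vertex in a counter and charge each generator for being used at the wrong vertex.

Put $\sigma=\delta(1,1)$ and $\tau=\delta(1,0)$. Consider a finite directed graph whose vertices are distinct integers, with initial vertex $0$ and terminal vertex $\omega$. Suppose that each edge $t$ carries two integers $\varepsilon_t,\eta_t$, and fix an integer $L>2\max_t|\varepsilon_t|$. For an edge $t$ from $p$ to $q$, let
\[ X_t=\begin{pmatrix}\varepsilon_t&\eta_t\\L&\varepsilon_t\end{pmatrix},\qquad m_t=\sigma^{-p}\,\nu(X_t)\,\sigma^{q}. \]
If $t_1\ldots t_l$ is a path from $0$ to $s$, then the inner powers of $\sigma$ cancel and
\begin{equation}\label{eq:path}
m_{t_1}\cdots m_{t_l}=\nu(X_{t_1}+\cdots+X_{t_l})\,\sigma^s.
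\end{equation}
A single entry of the product detects whether we have followed a path.

\begin{lem}\label{lem:control}
Let $t_1,\ldots,t_l$ be any sequence of edges. Suppose that $m_{t_1}\cdots m_{t_l}=\nu(X)\sigma^s$, and that the upper right entry of $X$ is $\sum_i\eta_{t_i}$. Then $t_1\ldots t_l$ is a path from $0$ to $s$.
\end{lem}
\begin{proof}
Say that $t_i$ goes from $p_i$ to $q_i$. Put $s_0=0$, $s_i=s_{i-1}+q_i-p_i$ and $d_i=s_{i-1}-p_i$. Moving the powers of $\sigma$ to the right gives
\[ m_{t_1}\cdots m_{t_l}=\prod_{i=1}^l\big(\sigma^{d_i}\nu(X_{t_i})\sigma^{-d_i}\big)\cdot\sigma^{s_l}. \]
So $s=s_l$, and by \eqref{eq:conj} the upper right entry of $X$ is
\[ \sum_i\eta_{t_i}+\sum_i\big(Ld_i^2+2\varepsilon_{t_i}d_i\big). \]
By the choice of $L$, the term $Ld_i^2+2\varepsilon_{t_i}d_i$ is positive when $d_i\neq0$. Hence every $d_i$ vanishes. This says that $p_i=s_{i-1}$ and $q_i=s_i$ for all $i$.
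\end{proof}

The lower left entry of $X$ equals $lL$, so it records the length of the path. It has to be erased, and this must not be allowed before the path is complete. We add two more generators:
\[ u=\sigma^{-\omega}\tau,\qquad r=\tau^{-1}\,\nu(-Y)\,\tau,\qquad\text{where } Y=\begin{pmatrix}0&0\\L&0\end{pmatrix}. \]
The next lemma adapts a device of Roman'kov in the Heisenberg group \cite[Lemma 3.1]{Romankov23}.

\begin{lem}\label{lem:phases}
Suppose that a word in the letters $m_t$, $u$ and $r$ evaluates to $\nu(X)\tau$, where the two diagonal entries of $X$ are equal. Then the word has the form $m_{t_1}\cdots m_{t_l}\,u\,r^k$.
\end{lem}
\begin{proof}
The map $\nu(X)\sigma^d\tau^j\mapsto j$ is a homomorphism, so $u$ occurs exactly once. Put $\varphi(X)=x_{11}-x_{22}$. By \eqref{eq:conj}, conjugation by $\sigma^d\tau^j$ adds $jx_{21}$ to $\varphi(X)$.

Move all powers of $\sigma$ and $\tau$ to the right. For each occurrence of a letter other than $u$, let $j=0$ if it precedes $u$ and $j=1$ otherwise. An occurrence of $m_t$ leaves behind a conjugate of $\nu(X_t)$ by some $\sigma^d\tau^j$, and so contributes $jL$ to $\varphi$. An occurrence of $r$ leaves behind a conjugate of $\nu(-Y)$ by some $\sigma^d\tau^{j-1}$, and so contributes $(1-j)L$. These contributions are non-negative and their sum is zero. Hence every $m_t$ precedes $u$, and every $r$ follows it.
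\end{proof}

\subsection{Proof of Theorem \ref{thm:section}}

Number the vertices of the automaton by integers, with initial vertex $0$ and terminal vertex $\omega$. Let $\gamma_t\in G$ be the label of the edge $t$. Take $\varepsilon_t=\eta_t=0$ and $L=1$, and let $S$ consist of the elements $(\gamma_t,m_t)$, $(1,u)$ and $(1,r)$.

If $t_1\ldots t_l$ is an accepting path with label $g$, then $m_{t_1}\cdots m_{t_l}\,u\,r^l=\tau$ by \eqref{eq:path}. So $(g,\tau)\in S^*$.

Conversely, suppose that a word over $S$ evaluates to $(g,\tau)$. By Lemma \ref{lem:phases}, its second coordinate is spelled $m_{t_1}\cdots m_{t_l}\,u\,r^k$. Hence $m_{t_1}\cdots m_{t_l}=\nu(kY)\sigma^\omega$. By Lemma \ref{lem:control}, $t_1\ldots t_l$ is an accepting path, and its label is $g$. \qed

\begin{cor}
Submonoid Membership is undecidable in $\Gamma\times UT_4(\Z)$, and in $N_{c,r}$ for all $c\ge3$ and $r\ge6$.
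\end{cor}
\begin{proof}
Apply Theorem \ref{thm:section} to $\Gamma$, and to the subgroup $\Gamma_0$ from Corollary \ref{cor:others}. The group $\Gamma_0\times UT_4(\Z)$ has class $3$ and six generators, so it is a quotient of $N_{c,r}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:smm}}\label{ssec:proofB}

The obvious embedding of $\Gamma\times UT_4(\Z)$ uses nine dimensions. To reach six, we let the two factors share entries. This is the purpose of the parameters $\varepsilon_t$ and $\eta_t$.

\step \emph{A lift of $\Gamma$.} For $\gamma=(f,v)\in\Gamma$ and $\lambda,\theta\in\Z$, put
\[
\Phi(\gamma;\lambda,\theta)=\begin{pmatrix}
1&v_1&v_2&\theta&|v|^2&f_0\\
&1&0&2v_2&2v_1&f_1\\
&&1&\lambda&2v_2&f_2\\
&&&1&0&0\\
&&&&1&f_3\\
&&&&&1
\end{pmatrix}.
\]
Deleting the fourth row and column gives the matrix \eqref{eq:Gamma} of $\gamma$. The fourth row is that of the identity, so the fourth column has no influence on the other columns of a product. Computing that column, we get
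\begin{equation}\label{eq:Phi}
\Phi(\gamma;\lambda,\theta)\,\Phi(\gamma';\lambda',\theta')
=\Phi\big(\gamma\gamma';\ \lambda+\lambda',\ \theta+\theta'+2v_1v_2'+v_2\lambda'\big),
\end{equation}
where $\gamma'=(f',v')$. We write $v_1(\gamma)$ and $v_2(\gamma)$ for the coordinates of $v$.

We regard $UT_4(\Z)$ as the subgroup of $UT_6(\Z)$ supported on the rows and columns $2,3,4,5$. Taking this \emph{middle block} is a homomorphism $UT_6(\Z)\to UT_4(\Z)$. The middle block of $\Phi(\gamma;\lambda,\theta)$ is
\[ \nu\begin{pmatrix}2v_2&2v_1\\\lambda&2v_2\end{pmatrix}. \]

\step \emph{The submonoid.} Take an automaton for the rational subset $R\subseteq\Gamma$ of \S\ref{ssec:proofA}, with labels $\gamma_t$, initial vertex $0$ and terminal vertex $\omega$. Add a loop labelled $1$ at $\omega$, which does not change $R$. Put $\varepsilon_t=2v_2(\gamma_t)$ and $\eta_t=2v_1(\gamma_t)$, and choose $L$ as in \S\ref{ssec:control}. Let $S\subset UT_6(\Z)$ consist of $u$, $r$, and the matrices
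\[ m_{t,\theta}=\sigma^{-p}\,\Phi(\gamma_t;L,\theta)\,\sigma^q
\qquad\text{for each edge $t\colon p\to q$ and $\theta\in\{-1,0,1\}$.} \]
The middle block of $m_{t,\theta}$ is $m_t$. Note also that
\begin{equation}\label{eq:tail}
u\,r^k=\sigma^{-\omega}\,\Phi(1;-kL,0)\,\tau.
\end{equation}
We claim that, for every $g\in\Gamma$,
\[ g\in R\iff\Phi(g;0,0)\,\tau\in S^*. \]
By Theorem \ref{thm:rat}, the claim finishes the proof.

\step \emph{Suppose that $\Phi(g;0,0)\tau\in S^*$.} Apply Lemma \ref{lem:phases} to the middle blocks. It shows that any word representing this matrix has the form $m_{t_1,\theta_1}\cdots m_{t_l,\theta_l}\,u\,r^k$. By \eqref{eq:Phi} and \eqref{eq:tail}, there is an integer $\theta$ such that
\begin{equation}\label{eq:head}
m_{t_1,\theta_1}\cdots m_{t_l,\theta_l}=\Phi(g;kL,\theta)\,\sigma^\omega.
\end{equation}
The $(1,2)$ entry is additive on $UT_6(\Z)$ and vanishes on $\sigma$. Comparing this entry in \eqref{eq:head} gives $v_1(g)=\sum_iv_1(\gamma_{t_i})$, that is, $2v_1(g)=\sum_i\eta_{t_i}$. So the middle block of \eqref{eq:head} satisfies the hypothesis of Lemma \ref{lem:control}, and $t_1\ldots t_l$ is an accepting path. The inner powers of $\sigma$ in \eqref{eq:head} now cancel, and \eqref{eq:Phi} gives $g=\gamma_{t_1}\cdots\gamma_{t_l}\in R$.

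\step \emph{Suppose that $g\in R$.} Let $t_1\ldots t_l$ be an accepting path with label $g$. By \eqref{eq:Phi} and \eqref{eq:tail},
\[ m_{t_1,0}\cdots m_{t_l,0}\,u\,r^l=\Phi(g;0,\theta)\,\tau \]
for some $\theta\in\Z$. Insert just before $u$ the generator attached to the new loop with parameter $\pm1$, and append one more $r$. By \eqref{eq:Phi}, the only effect is to replace $\theta$ by $\theta\pm1$. Repeating this, we reach $\theta=0$. \qed

\subsection{Proof of Theorem \ref{thm:inter}}

Given $n\in\N$, add to the automaton $\Ac$ of \S\ref{ssec:proofA} a new vertex $0$, an edge $0\to q_0$ labelled $g_n$, and an edge $q_f\to0$ labelled $1$. Number the other vertices by distinct non-zero integers, and write $\gamma_t$ for the labels.

\step \emph{The machine accepts $n$ if and only if some non-empty closed path at $0$ has its label in $K$.} One direction is Proposition \ref{prop:simulation}(c). For the other, such a label is a product $g_n\gamma^{(1)}\cdots g_n\gamma^{(j)}$ with $j\ge1$ and $\gamma^{(i)}\in R_0$. It fixes $o$, and none of its factors decreases the accumulator. So $o\cdot g_n\gamma^{(1)}$ has accumulator $0$, and Proposition \ref{prop:simulation}(b) applies.

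\step \emph{In $\Gamma\times UT_4(\Z)$.} Take $\varepsilon_t=\eta_t=0$ and $L=1$. Let $A$ be the set of all $(\gamma_t,m_t)$, and let $B$ be a finite symmetric generating set of the abelian group $K\times\langle\nu(Y)\rangle$. By Lemma \ref{lem:control} and \eqref{eq:path}, a non-empty word over $A$ evaluates into $B^+$ if and only if it spells a closed path at $0$ with label in $K$.

\step \emph{In $UT_6(\Z)$.} Define $m_{t,0}$ for this automaton as in \S\ref{ssec:proofB}, and let $A$ be the set of these matrices. Let $B$ be a finite symmetric generating set of the abelian group
\[ \{\Phi(\kappa;\lambda,\theta)\mid\kappa\in K,\ \lambda,\theta\in\Z\}. \]
If $m_{t_1,0}\cdots m_{t_l,0}$ lies in this group, then its $(1,2)$ entry gives $\sum_i\eta_{t_i}=0$. So Lemma \ref{lem:control} applies to its middle block, and $t_1\ldots t_l$ is a closed path at $0$. By \eqref{eq:Phi}, the label of this path lies in $K$. The converse also follows from \eqref{eq:Phi}.

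In both groups, $A^+\cap B^+\ne\emptyset$ if and only if the machine accepts $n$. \qed

\section{Direct products with $\Z$}

We prove Theorem \ref{thm:timesZ}. Lohrey, Steinberg and Zetzsche showed that $\RatM(H\wr F)$ is decidable when $H$ is finite and $F$ is a finitely generated free group \cite{LSZ}. Decidability of $\RatM$ is preserved by free products \cite{KSS}. So $\RatM(W)$, $\RatM(G)$ and $\SMM(G)$ are decidable.

For the negative part we pair increments with decrements, in the spirit of the undecidability proof for $\Z\wr\Z$ in \cite{LSZ}. A lamp only remembers how often it was switched modulo $2$. The factor $\Z$ will force each relevant lamp to be switched exactly once.

\subsection{Rational subsets}\label{ssec:lamps}

Take Minsky's counter machine from \S\ref{ssec:machines}. Let $\Sigma$ consist of its operations and a separator $\#$. For $m\in\N$, let $\Lc_m$ be the regular language of all words $s_1\#s_2\#\cdots s_l\#$ such that $s_1\ldots s_l$ is $\inc_1^m$ followed by the operations along a path from the initial to the final state.

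Call a word \emph{balanced} if its increments and decrements can be paired off so that each $\inc_i$ is paired with a later $\dec_i$, with no $\zero_i$ between them. This holds exactly when the word can be executed starting and ending with all counters zero. Indeed, given a pairing, the value of a counter is the number of its pairs that are currently open. Conversely, given an execution, pair each $\dec_i$ with the latest unpaired $\inc_i$. So it is undecidable whether $\Lc_m$ contains a balanced word.

Embed the free group $F=F(\Sigma)$ in $F_2$, and let $\ell\in W$ switch the lamp at the current position. We define two rational subsets of $W\times\Z$, and call the second coordinate the \emph{weight}.
\begin{itemize}[leftmargin=8mm]
\item $R_1$ is the image of $\Lc_m$ under $\inc_i\mapsto(\ell\,\inc_i,-1)$, $\dec_i\mapsto(\dec_i\,\ell,-1)$, and $s\mapsto(s,0)$ for the other letters.
\item $R_2$ is the submonoid generated by $F\times\{0\}$ and the \emph{special} elements $(\ell\,\inc_i\,y\,\dec_i\,\ell,\ 2)$, where $y$ is any word over $\Sigma\setminus\{\zero_i\}$.
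\end{itemize}

\begin{lem}\label{lem:lamps}
If $(1,k)\in R_1R_2$, then $k\ge0$. Moreover, $(1,0)\in R_1R_2$ if and only if $\Lc_m$ contains a balanced word.
\end{lem}
\begin{proof}
Suppose that $w\in\Lc_m$ contains $N$ increments and decrements in total. Its image in $R_1$ has weight $-N$. It lights the lamps at the prefixes of $w$ that end just before an increment or just after a decrement. Thanks to the separators, these are $N$ distinct lamps. An element of $R_2$ written with $j$ special factors has weight $2j$ and performs $2j$ switches. If it turns all the lamps off, then $2j\ge N$. This proves the first assertion.

If $2j=N$, then each lit lamp is switched exactly once, and no other lamp is touched. A special factor switches the lamps at some $h\in F_2$ and at $h\,\inc_i\,y\,\dec_i$. Both are prefixes of the positive word $w$, so $\inc_i\,y\,\dec_i$ is the subword of $w$ between them. The special factors therefore give a pairing, and $w$ is balanced.

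Conversely, given a pairing, use one special factor for each pair, and use elements of $F$ to travel between the pairs and back to the identity.
\end{proof}

Hence $\RatM(W\times\Z)$ is undecidable.

\subsection{Submonoids}

We remove the automaton using the encoding of Lohrey and Steinberg \cite{LS}. Choose an automaton for $R_1R_2$ that consists of two parts, joined by edges labelled $(1,0)$ from the first part to the second. In the first part, every edge is labelled by the image of a letter of $\Sigma$. In the second part, every edge has non-negative weight. A non-empty closed path in the first part has a non-trivial image in $F$. So every closed path whose label is trivial in $W$ has non-negative weight.

Choose elements $x_p$, one for each vertex $p$, that freely generate a subgroup of the free factor $F_2$ of $G$. For each edge $p\to q$ with label $(g,k)$, put $(x_p^{-1}gx_q,\ k)$ in a set $S$. Let $p_0\ne p_1$ be the initial and terminal vertices. We claim that
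\[ (x_{p_0}^{-1}x_{p_1},\,0)\in S^*\iff(1,0)\in R_1R_2. \]
The implication from right to left is clear.

For the other one, take a word over $S$ representing the left-hand element. As long as possible, delete a subword that spells a non-empty closed path with trivial label in $W$. This does not change the value in $G$ and does not increase the weight. Cut the remaining word into maximal subwords that spell paths. Each has a value $x_p^{-1}gx_q$ with $p\neq q$ or $g\neq1$, and no cancellation occurs between consecutive ones. By the normal form theorem for free products, there is only one such subword, and it spells a path from $p_0$ to $p_1$ with trivial label in $W$. Its weight is at most $0$, so it equals $0$ by Lemma \ref{lem:lamps}.

This proves the claim, so $\SMM(G\times\Z)$ is undecidable. \qed

\section{Further questions and remarks}

\step In the notation of \S\ref{ssec:poly}, the groups $\Gamma$ and $UT_4(\Z)$ differ only in their quadratic form: $x_1^2+x_2^2$ for the first and $x_1x_2$ for the second. Their Lie algebras become isomorphic over $\Q(i)$. The proof of Theorem \ref{thm:rat} relies on the form being definite, so it gives nothing for $UT_4(\Z)$.

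\textbf{Question 1.} Is $\RatM(UT_4(\Z))$ decidable?

A positive answer would have strong consequences in number theory.

\begin{prop}\label{prop:cubes}
Solvability in integers of equations $p_1(x_1)+\cdots+p_s(x_s)=k$, where $p_j\in\Z[x]$ has degree at most $3$, reduces to $\RatM(E)$, and hence to $\RatM(UT_4(\Z))$.
\end{prop}
\begin{proof}
We may assume that $p_j(0)=0$ for all $j$. Put $P_j=p_j+\cdots+p_s$ and $P_{s+1}=0$, and let
\[ h_j=\big(P_j(x+1)-P_j(x),\ 1\big)\in E. \]
A power of $h_j$ that moves the counter from $x$ to $x'$ adds $P_j(x')-P_j(x)$ to the accumulator. Moving the counter through $0,x_1,\ldots,x_s,0$ with powers of $h_1,\ldots,h_{s+1}$ therefore adds $\sum_jp_j(x_j)$. So the equation has a solution if and only if $(k,0)\in K\langle h_1\rangle\cdots\langle h_{s+1}\rangle$, where $K$ is now the stabiliser of the origin in $E$.
\end{proof}

No algorithm is known even for $x_1^3+x_2^3+x_3^3=k$; see \cite{GR} for the state of cubic equations in three variables.

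\step For submonoids, our construction needs a block $UT_4(\Z)$ for the automaton and one more row and column for the machine. It does not reach dimension $5$.

\textbf{Question 2.} Is $\SMM(UT_5(\Z))$ decidable?

\step The rational subset in Theorem \ref{thm:rat} alternates between its loops an unbounded number of times, so the proof says nothing about the Knapsack problem in $\Gamma$. It also needs class $3$, since it adds quadratic functions to the accumulator.

\textbf{Question 3.} What is the least Hirsch length of a nilpotent group with undecidable Rational Subset Membership? By Theorem \ref{thm:rat} and Bodart's theorem, it is $4$, $5$ or $6$. What is the least Hirsch length in class $2$?

\end{document}
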